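# The exact uniformity threshold for pointwise convergence of weighted ergodic averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which rates of Fourier or Gowers decay force a bounded weight to satisfy the pointwise ergodic theorem. Under a mild monotonicity assumption on the rate, the necessary and sufficient condition is a weak-$L^1$ bound. In particular, convergence holds at the critical rates $(\log N)^{-1/2}$ and $(\log N)^{-1/2^s}$. This settles the endpoint left open by Brokering Pinilla and Krause. We also show that the Fourier endpoint fails if the weight may grow, however slowly. The convergence proof obtains almost orthogonality between scales from the structure of sets of integers with small doubling.

## 1. Introduction

For a weight $w:\mathbb N\to\mathbb C$ and a probability-preserving system $(X,\mu,T)$, put
$$A_Nf(x)=\frac1N\sum_{n=1}^N w(n)f(T^nx).$$
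A bounded weight is *pointwise good* if $A_Nf$ converges almost everywhere for every system and every $f\in L^1(\mu)$.

Write $[N]=\{1,\dots,N\}$ and $e(t)=e^{2\pi it}$, and let $\mathcal C$ denote complex conjugation. For finitely supported $a:\mathbb Z\to\mathbb C$, the Gowers norms are defined by
$$\|a\|_{U^s(\mathbb Z)}^{2^s}=\sum_{n\in\mathbb Z,\ h\in\mathbb Z^s}\ \prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}a(n+\omega\cdot h).$$
To treat Fourier and Gowers decay together, set $\|a\|_{(1)}=\sup_\beta|\sum_n a(n)e(n\beta)|$ and $\|a\|_{(s)}=\|a\|_{U^s(\mathbb Z)}$ for $s\ge2$. Define
$$D_s(N)=N^{-s-1}\|w1_{[N]}\|_{(s)}^{2^s}.$$
Thus
$$D_1(N)=\sup_\beta\Big|\frac1N\sum_{n\le N}w(n)e(n\beta)\Big|^2,\qquad D_s(N)=\|w\|_{U^s[N]}^{2^s}\quad(s\ge2).$$

### Known results

Improving on the argument of [AKLR], Fan [F] proved that a bounded weight is pointwise good if $\sum_N D_1(N)/N<\infty$. Brokering Pinilla and Krause obtained the same criterion for every $D_s$ [BK, Proposition 1.3 and the remark following its proof]. These criteria cover $D_s(N)=O((\log N)^{-1-\varepsilon})$, but not $D_s(N)=O(1/\log N)$.

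In the other direction, their main theorem [BK, Theorem 1.4] treats any non-decreasing $\psi\to\infty$. It gives a weight with values in $\{-1,0,1\}$ such that
$$D_s(N)\lesssim_s\frac{\psi(\log N)}{\log N}\qquad\text{for all }s\ge1,$$
whose averages oscillate between $-1$ and $1$ almost everywhere in a suitable system. They leave open the endpoint where $\psi$ is absent.

### New results

For $\rho:\mathbb N\to[0,\infty)$ define
$$W(\rho)=\sup_{0<t<1}\ t\sum_{N:\ \rho(N)>t}\frac1N .$$
Then $W(\rho)\le\sum_N\rho(N)/N$. Moreover, $W(\rho)$ is finite whenever $\rho(N)=O(1/\log N)$.

**Theorem A.** *Let $s\ge1$ and $p=2^s$. Suppose that $\sum_{n\le N}|w(n)|^2\le N$ for all $N$, and that $B:=1+W(D_s)<\infty$. Then the following hold in every system.*

*(a) $A_Nf\to0$ almost everywhere for every $f\in L^2$. If $w$ is bounded, this holds for every $f\in L^1$.*

*(b) If $|f|\le1$ and $0<\lambda\le1$, then*
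$$\sum_{N\ge1}\frac{\mu(|A_Nf|>\lambda)}N\lesssim_s B\,\lambda^{-p}\log^{27}(2/\lambda)\,\|f\|_2^2 .$$

*(c) For $p<r<\infty$ and $f\in L^r$,*
$$\sum_{N\ge1}\frac{\|A_Nf\|_r^r}{N}\lesssim_{s,r}B\|f\|_r^r .$$

The range in (c) is sharp. The weight $w(n)=(\log(n+2))^{-1/p}$ has $D_s(N)=O(1/\log N)$, as one sees by splitting it at $\sqrt N$. For $f=1$ and $r=p$ the series diverges.

**Theorem B.** *Suppose that $N^2\rho(N)$ is non-decreasing and $W(\rho)=\infty$. Then there is $w:\mathbb N\to\{-1,0,1\}$ with $D_s(N)\lesssim_{s,\rho}\rho(N)$ for all $s,N\ge1$, together with a system and a function $f:X\to\{-1,1\}$, such that almost everywhere*
$$\liminf_N A_Nf=-1,\qquad \limsup_N A_Nf=1 .$$

The monotonicity assumption says only that the prescribed bound $N\sqrt{\rho(N)}$ for the unnormalized exponential sums does not decrease. Together the two theorems give a characterization.

**Corollary.** *Let $s\ge1$ and let $N^2\rho(N)$ be non-decreasing. Every bounded weight with $D_s=O(\rho)$ is pointwise good if and only if $W(\rho)<\infty$.*

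For example, let $\psi\ge0$ be non-decreasing, and put $\rho(1)=0$ and $\rho(N)=\psi(\log N)/\log N$ for $N\ge2$. Then $W(\rho)=\infty$ exactly when $\psi$ is unbounded. So Theorem B contains [BK, Theorem 1.4], and Theorem A shows that its hypothesis $\psi\to\infty$ is necessary. Explicitly, a bounded weight is pointwise good as soon as
$$\sup_\beta\Big|\frac1N\sum_{n\le N}w(n)e(n\beta)\Big|\lesssim(\log N)^{-1/2},\quad\text{or}\quad \|w\|_{U^s[N]}\lesssim(\log N)^{-1/2^s}\ \text{ for some } s\ge2 .$$

Our last result removes $\psi$ from the Fourier bound of [BK], at the price of arbitrarily slow growth of the weight. It also shows that the mean-square hypothesis of Theorem A cannot be replaced by a bound on the mean of $|w|$.

**Theorem C.** *Let $\Psi:\mathbb N\to[0,\infty)$ be non-decreasing and unbounded. There is $w:\mathbb N\to\mathbb Z$ with*
$$|w(n)|\le\Psi(n),\qquad \sum_{n\le N}|w(n)|\le2N,\qquad D_1(N)=O(1/\log N),$$
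*such that $A_Nf$ diverges on a set of positive measure, for some system and some $f:X\to\{-1,1\}$.*

### Method

At the critical rate, the Borel–Cantelli argument loses a constant on each range $2^j\le\log N<2^{j+1}$. We show that these ranges are almost orthogonal.

If $A_Nf$ is large about as often as the decay hypothesis allows, then the Balog–Szemerédi–Gowers theorem extracts a set $S$ of small doubling from its large values. The corresponding part of the weight interacts with a smaller scale only if the local density of $S$ at that scale matches the decay rate there. By a theorem of Sanders, the local density of $S$, as a function of the scale, has few plateaus. Hence few ranges interact.

Using orthogonality between translates of the weight at different scales goes back to the proof of the return times theorem in [BFKO]. Our decomposition is in the spirit of Green and Sanders [GS]. Theorems B and C build on the nested character words of [BK]. What is new there is the selection of scales in Theorem B, and a modification that prevents carries in Theorem C.

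## 2. Local densities of a set with small doubling

We use three published results. Here $K\ge2$, all sets are finite non-empty subsets of $\mathbb Z$, and $C$ is an absolute constant.

* **Balog–Szemerédi–Gowers** [TV, §2.5]. If $y_1-y_2=y_3-y_4$ has at least $|Y|^3/K$ solutions in $Y$, then some $S\subseteq Y$ has $|S|\ge K^{-C}|Y|$ and $|S+S|\le K^C|S|$.
* **Plünnecke–Ruzsa** [TV, §6.5]. If $|S+S|\le K|S|$, then $|3S-2S|\le K^5|S|$.
* **Sanders** [S, Theorem 1.1]. If $|S+S|\le K|S|$, then $2S-2S$ contains a proper symmetric progression $P$ of dimension $d\le C\log^6K$ with $|P|\ge\exp(-C\log^7K)|S|$. That is, $P=\pi(\mathbb Z^d\cap Q)$, where $Q=\prod_i[-L_i,L_i]$ and $\pi$ is an integer linear form that is injective on $\mathbb Z^d\cap Q$.

An *$N$-cell* is a set $(tN,(t+1)N]\cap\mathbb Z$ with $t\in\mathbb Z$. Let $n_S(N)$ be the number of $N$-cells that meet $S$. Let $M_S(N)$ be the largest number of elements of $S$ among $N$ consecutive integers, and put
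$$\alpha_S(N)=M_S(N)/N .$$

For any two sets $S,S'$,
$$M_S(N)\,n_{S'}(N)\le2|S+S'|. \tag{1}$$
Indeed, take one point of $S'$ from every other occupied cell. The translates by these points of the densest length-$N$ part of $S$ are disjoint. Since $n_{S'}(N)\ge|S'|/M_{S'}(N)$, we also have
$$M_S(N)\le\frac{2|S+S'|}{|S'|}M_{S'}(N). \tag{2}$$

**Lemma 1.** *Let $K\ge 2$ and $|S+S|\le K|S|$. There is a family $\Phi$ of $O(\log^6K)$ functions, each of the form $\varphi(N)=c$ or $\varphi(N)=c/N$ with $c>0$, such that for every $N\ge1$ some $\varphi\in\Phi$ satisfies*
$$\big|\log(\alpha_S(N)/\varphi(N))\big|\lesssim\log^7K .$$

*Proof.* Write $x\sim y$ for $|\log(x/y)|\lesssim\log^7K$. Take $P,Q,\pi,d$ from Sanders's theorem. Since $|S+P|\le K^5|S|$, applying (2) in both directions gives $M_S(N)\sim M_P(N)$.

Let $Q_N=\{x\in Q:|\pi(x)|\le N\}$ and $q(N)=|\mathbb Z^d\cap Q_N|$. Properness gives $q(N)\le3M_P(N)$. Two points of $Q$ in the same closed orthant have their difference in $Q$, so $M_P(N)\le2^dq(N)$. Hence $M_S(N)\sim q(N)$.

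The real span of $\mathbb Z^d\cap Q_N$ increases with $N$, so it takes at most $d+1$ values. Fix one such subspace $V$, of dimension $k$, and consider only those $N$ for which the span is $V$. If $k=0$, then $q(N)=1$. Otherwise, normalize volume on $V$ so that the lattice $\mathbb Z^d\cap V$ has covolume one. We claim that
$$2^{-k}\operatorname{vol}(Q_N\cap V)\le q(N)\le(k+1)^k\operatorname{vol}(Q_N\cap V). \tag{3}$$

By averaging, some translate of $\frac12(Q_N\cap V)$ in $V$ contains at least $2^{-k}\operatorname{vol}(Q_N\cap V)$ lattice points. Subtracting one of them from all of them gives the lower bound.

For the upper bound, take $k$ linearly independent lattice points of $Q_N\cap V$. Their parallelepiped lies in $k(Q_N\cap V)$ and contains a fundamental domain of the lattice. The translates of this domain by the $q(N)$ lattice points are disjoint and lie in $(k+1)(Q_N\cap V)$. This proves (3).

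Let $t_V=\max_{Q\cap V}|\pi|$, which is positive by properness. We have
$$\operatorname{vol}(Q_N\cap V)=\int_{-N}^N\sigma(t)\,dt,$$
where $\sigma(t)$ is a fixed multiple of the $(k-1)$-dimensional volume of $Q\cap V\cap\{\pi=t\}$. The function $\sigma$ vanishes for $|t|>t_V$. By Brunn–Minkowski and symmetry, $\sigma(t)\le\sigma(0)$. By convexity, $\sigma(t)\ge2^{1-k}\sigma(0)$ for $|t|\le t_V/2$.

Since $(d+1)^d\sim1$, it follows that $q(N)\sim\sigma(0)\min(N,t_V)$. Thus $\alpha_S(N)\sim\sigma(0)$ or $\alpha_S(N)\sim\sigma(0)t_V/N$. Each $V$ therefore contributes at most two functions to $\Phi$. ∎

## 3. Structured pieces of a kernel

In Sections 3 and 4 we fix $p=2^s$, with dual exponent $p'$. Implied constants may depend on $p$. Norms on $\mathbb Z$ use counting measure, and $\hat v$ is the Fourier transform of $v$ on $\mathbb R/\mathbb Z$. Put $\nu_S=1_S/|S|$ and
$$A_vF(m)=\sum_n\overline{v(n)}F(m+n),\qquad\text{so that}\qquad\langle A_vF,g\rangle=\langle F,v*g\rangle .$$

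For $\rho>0$, call $v$ an *$(N,\rho)$-kernel* if it is supported in $(-N,2N]$ and
$$\|v\|_2\le N^{-1/2},\qquad\|v*g\|_2\le N^{-1/2}(\rho N)^{1/p}\|g\|_{p'}\quad\text{for all }g. \tag{4}$$
By Plancherel, any $z$ supported in $(-N,2N]$ with $|\hat z|\le|\hat v|$ is then also an $(N,\rho)$-kernel.

A probability vector $\nu$ satisfies $\|\nu\|_{p'}\le\|\nu\|_2^{2/p}$ and $\|\nu\|_2^2\le\|\nu\|_\infty$. So for an $(N,\rho)$-kernel $v$,
$$\|v*\nu\|_2\le N^{-1/2}\big(\rho N\|\nu\|_2^2\big)^{1/p}\le N^{-1/2}\big(\rho N\|\nu\|_\infty\big)^{1/p}. \tag{5}$$

An *$(N,\rho,K)$-piece with set $S$* is a function $u=v*\nu_S$, where $v$ is an $(N,\rho)$-kernel and
$$S\subseteq[0,N),\qquad|S|\ge\rho N/K,\qquad|S+S|\le K|S| .$$

**Lemma 2 (decomposition).** *Let $0<\lambda,\theta\le1$. Put $L=\lfloor64\lambda^{-2}\rfloor+1$ and $K=(2/(\lambda\theta))^{C_p}$, where $C_p$ is a sufficiently large constant; in particular $K\ge L$. Every $(N,\rho)$-kernel $v$ supported in $[N]$ can be written as*
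$$v=u_1+\dots+u_l+z,\qquad 0\le l\le L,$$
*with the following properties.*

1. *Each $u_i$ is an $(N,\rho,K)$-piece.*
2. *For every set $I$ of indices, $|\sum_{i\in I}\hat u_i|\le|\hat v|$.*
3. *For every $F$ with $|F|\le1$ and every $N$-cell $J$, at most $\theta\rho N$ points $m\in J$ satisfy $|A_zF(m)|>\lambda/2$.*

*Proof.* Start with $z_0=v$. Suppose that $i<L$, that $z_i$ is supported in $[1-iN/L,N+iN/L]$, and that $|\hat z_i|\le|\hat v|$. If $z_i$ has property 3, stop and put $z=z_i$.

Otherwise take $F$ and $J$ violating property 3. Pigeonhole over $L$ subintervals of $J$ and over the fourth roots of unity $\zeta$. This gives a set $Y\subseteq J$ of diameter less than $N/L$ with
$$|Y|>\frac{\theta\rho N}{4L},\qquad\operatorname{Re}\big(\zeta A_{z_i}F\big)\ge\frac\lambda4\ \text{ on }Y .$$
For every non-empty $Y'\subseteq Y$, the function $z_i*\nu_{Y'}$ is supported on at most $4N$ points. Hence
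$$\lambda/4\le|\langle F,z_i*\nu_{Y'}\rangle|\le2N^{1/2}\|z_i*\nu_{Y'}\|_2,$$
and so
$$\|z_i*\nu_{Y'}\|_2^2>\frac1{LN}. \tag{6}$$

Taking $Y'=Y$ and using (4) and (5), we get
$$\frac1{LN}<\langle z_i*\nu_Y*\nu_{-Y},z_i\rangle\le\frac1N\big(\rho N\|\nu_Y*\nu_{-Y}\|_2^2\big)^{1/p}.$$
The number of solutions of $y_1-y_2=y_3-y_4$ in $Y$ is therefore
$$|Y|^4\|\nu_Y*\nu_{-Y}\|_2^2\ge\frac{|Y|^4}{L^p\rho N}\ge\frac{\theta|Y|^3}{4L^{p+1}} .$$
If $C_p$ is large enough, Balog–Szemerédi–Gowers gives $S\subseteq Y$ with $|S|\ge\rho N/K$ and $|S+S|\le K|S|$. Translate $S$ into $[0,N/L)$. Inequality (6) still holds for the translated set.

Define
$$u_{i+1}=(z_i*\nu_{-S})*\nu_S,\qquad z_{i+1}=z_i-u_{i+1}.$$
Then $u_{i+1}$ is an $(N,\rho,K)$-piece. With $\beta_{i+1}=|\hat\nu_S|^2\in[0,1]$ we have $\hat z_{i+1}=(1-\beta_{i+1})\hat z_i$, so $z_{i+1}$ satisfies the required support and Fourier bounds. Since $(1-\beta)^2\le1-\beta$ on $[0,1]$, (6) gives
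$$\|z_{i+1}\|_2^2\le\|z_i\|_2^2-\|z_i*\nu_S\|_2^2<\|z_i\|_2^2-\frac1{LN}.$$
As $\|z_0\|_2^2\le1/N$, the process stops after fewer than $L$ steps.

Finally, $\hat u_i=\beta_i\prod_{k<i}(1-\beta_k)\,\hat v$. These multipliers are non-negative and sum to at most one, which gives property 2. ∎

For $x>0$ put $\Delta(x)=\min(x,1/x)^{1/p}$.

**Lemma 3 (interaction of two scales).** *Let $N\le N'$. Let $u$ be an $(N,\rho,K)$-piece, and let $u'$ be an $(N',\rho',K)$-piece with set $S'$. Let $g,g'$ be finitely supported, and suppose that $\sum_J|g|\le aN$ for every $N$-cell $J$. Then*
$$|\langle u*g,u'*g'\rangle|\lesssim aK\,\Delta\big(\alpha_{S'}(N)/\rho\big)\,\|g'\|_1 .$$

*Proof.* Write $u=v*\nu_S$, $u'=v'*\nu_{S'}$ and $\alpha=\alpha_{S'}(N)$. It suffices to treat a unit point mass $g'=\delta_m$. Only the values of $g$ on $[m-4N',m+4N']$ then matter, so we may assume that $g$ is supported on $O(N'/N)$ cells $J$.

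If $y$ is supported in an interval of $4N$ integers, the functions $y*(g1_J)$ have boundedly overlapping supports, and each has $\ell^2$ norm at most $aN\|y\|_2$. Thus
$$\|y*g\|_2\lesssim a(NN')^{1/2}\|y\|_2. \tag{7}$$
We estimate $\Sigma=|\langle v*\nu_S*g,\ v'*\nu_{S'}*\delta_m\rangle|$ in two ways.

*First estimate.* The lower bounds on $|S|$ and $|S'|$ give
$$\|\nu_{S'}*\nu_{-S}\|_\infty\le\frac{N\alpha}{|S||S'|}\le\frac{K^2\alpha}{\rho\rho'N'} .$$
By (7) and (5),
$$\Sigma\le\|v*g\|_2\,\|v'*\nu_{S'}*\nu_{-S}\|_2\lesssim a(K^2\alpha/\rho)^{1/p}.$$

*Second estimate.* Let $S_1,\dots,S_n$ be the non-empty intersections of $S'$ with $N$-cells. By (1), $n\le2K|S'|/(N\alpha)$. Apply (7) and (5) to each $y=v*\nu_{-S_t}$, and then use Jensen's inequality:
$$\begin{aligned}\Sigma&\le\|v*\nu_{-S'}*g\|_2\,\|v'*\nu_{-S}\|_2
\lesssim a\sum_{t=1}^n\frac{|S_t|}{|S'|}\Big(\frac{\rho N}{|S_t|}\Big)^{1/p}\\
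&\le a\Big(\frac{\rho Nn}{|S'|}\Big)^{1/p}\le a(2K\rho/\alpha)^{1/p}.\end{aligned}$$
Since $p\ge2$, the two estimates prove the lemma. ∎

## 4. Proof of Theorem A

Let $v_N=N^{-1}\overline w\,1_{[N]}$. Then $A_{v_N}$ is the average $A_N$ for the shift on $\mathbb Z$. We discard those $N$ for which $D_s(N)=0$, since $v_N=0$ for them.

**Lemma 4.** *For some $C_s\ge1$, the function $v_N$ is an $(N,\rho)$-kernel with $\rho=\min(1,C_sD_s(N))$.*

*Proof.* The bound $\|v_N\|_2\le N^{-1/2}$ is the hypothesis on $w$. If $1/q=1/2+1/p$, then $\|v_N\|_q\le N^{1/p-1/2}$ by Hölder. Young's inequality now gives (4) with $\rho=1$.

It remains to prove (4) with $\rho=C_sD_s(N)$. For $s=1$ this is Plancherel's theorem. For $s\ge2$, put $a=w1_{[N]}$, $a_h(n)=a(n)\overline{a(n+h)}$ and $c=v_N*\overline{v_N(-\,\cdot)}$. By monotonicity of the normalized Gowers norms,
$$\sum_h|Nc(h)|^{p/2}=\sum_h\Big|\frac1N\sum_na_h(n)\Big|^{2^{s-1}}\lesssim N^{-s}\sum_h\|a_h\|_{U^{s-1}(\mathbb Z)}^{2^{s-1}}=ND_s(N).$$
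Hölder's and Young's inequalities then give
$$\|v_N*g\|_2^2=\langle c*g,g\rangle\le\|c\|_{p/2}\|g\|_{p'}^2\lesssim N^{-1}(ND_s(N))^{2/p}\|g\|_{p'}^2 .\qquad∎$$

Let $\rho_N=2^{-j(N)}$ be the least power of two that is at least $\min(1,C_sD_s(N))$. We call $j(N)\ge0$ the *class* of $N$. If $j(N)=j$, then $C_sD_s(N)>2^{-j-1}$. The definition of $W$ therefore gives
$$\sum_{N:\ j(N)=j}\frac{\rho_N}N\lesssim B\qquad\text{for every }j\ge0. \tag{8}$$

**Lemma 5 (few exceptional classes).** *Let $K\ge2$ and $|S+S|\le K|S|$. There is a set $\mathcal E(S)$ of $O(\log^{13}K)$ non-negative integers such that*
$$\sum_{N:\ j(N)\notin\mathcal E(S)}\frac{\rho_N}N\,\Delta\big(\alpha_S(N)/\rho_N\big)\lesssim BK^{-4}.$$

*Proof.* With $\Phi$ from Lemma 1,
$$\Delta\big(\alpha_S(N)/\rho_N\big)\le\exp(O(\log^7K))\sum_{\varphi\in\Phi}\Delta\big(\varphi(N)/\rho_N\big).$$
Let $b\ge1$ be a parameter. Put into $\mathcal E(S)$ all $j\le b$. For each constant function $\varphi=c$ in $\Phi$, also put in all $j\ge0$ with $|j+\log_2c|\le b$.

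By (8), a constant function $\varphi=c$ contributes
$$\sum_{j(N)\notin\mathcal E(S)}\frac{\rho_N}N\Delta(c/\rho_N)\lesssim B\sum_{j:\ |j+\log_2c|>b}2^{-|j+\log_2c|/p}\lesssim B2^{-b/p}.$$
We have $\sum_{N\ge1}N^{-1}\Delta(x/N)\lesssim1$ uniformly in $x>0$. So a function $\varphi=c/N$ contributes at most
$$\sum_{j>b}2^{-j}\sum_{N\ge1}\frac1N\Delta(2^jc/N)\lesssim2^{-b}.$$
Taking $b$ to be a sufficiently large multiple of $\log^7K$ proves the estimate. Finally, $|\mathcal E(S)|\lesssim b|\Phi|\lesssim\log^{13}K$. ∎

The next proposition is the main step.

**Proposition 6.** *Let $F:\mathbb Z\to\mathbb C$ be finitely supported with $|F|\le1$. Let $0<\lambda\le1$ and $E_N=\{m:|A_{v_N}F(m)|>\lambda\}$. Then*
$$\sum_N\frac{|E_N|}N\lesssim B\lambda^{-p}\log^{27}(2/\lambda)\|F\|_2^2 .$$

*Proof.* We may restrict $N$ to a finite range, since the bounds will not depend on it.

**Step 1: sorting by local density.** On an $N$-cell $J$, the function $A_{v_N}F$ depends on at most $2N$ values of $F$. The dual form of (4) and Chebyshev's inequality give
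$$|E_N\cap J|\le2^{p/2}\lambda^{-p}\rho_NN .$$
For $\eta\in2^{\mathbb Z}$, let $E_{N,\eta}$ be the union of those sets $E_N\cap J$ with
$$\tfrac12\eta\rho_NN<|E_N\cap J|\le\eta\rho_NN .$$
Only values $\eta\lesssim\lambda^{-p}$ occur. Fix one, and put
$$\theta=\tfrac14\min(1,\eta),\qquad\kappa=\min(\eta,\eta^{1-2/p}).$$

Lemma 2 gives $v_N=\sum_iu_{N,i}+z_N$, with parameters $L$ and $K$ independent of $N$. Let $S_{N,i}$ be the set of the piece $u_{N,i}$, and put
$$G_N=\{m\in E_{N,\eta}:|A_{z_N}F(m)|\le\lambda/2\},\qquad Z=\sum_N\frac{|G_N|}N .$$
Property 3, applied cell by cell, gives $|G_N|\ge|E_{N,\eta}|/2$.

On $G_N$ we have $|A_{v_N-z_N}F|\ge\lambda/2$. Let $g_N$ be the phase of $A_{v_N-z_N}F$ on $G_N$, and zero elsewhere. With $h_{N,i}=N^{-1}u_{N,i}*g_N$, we obtain
$$\frac\lambda2Z\le\Big\langle F,\sum_{N,i}h_{N,i}\Big\rangle\le\|F\|_2\Big\|\sum_{N,i}h_{N,i}\Big\|_2 . \tag{9}$$

**Step 2: removing exceptional interactions.** Let $R\lesssim\log^{13}K$ be a positive integer bounding all $|\mathcal E(S_{N,i})|$. For each pair $(N,i)$, choose a set $\mathcal E_{N,i}$ of exactly $R$ non-negative integers which contains $\mathcal E(S_{N,i})\setminus\{j(N)\}$ and does not contain $j(N)$.

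Mark each non-negative integer independently with probability $1/(2R)$. Say that $(N,i)$ *survives* if $j(N)$ is marked and no element of $\mathcal E_{N,i}$ is marked. Every pair survives with the same probability
$$\frac1{2R}\Big(1-\frac1{2R}\Big)^R\ge\frac1{4R}.$$
Let $H$ be the sum of $h_{N,i}$ over the surviving pairs. Then
$$\Big\|\sum_{N,i}h_{N,i}\Big\|_2\le4R\,\|\mathbb EH\|_2\le4R\,\mathbb E\|H\|_2 . \tag{10}$$
We show that $\|H\|_2^2\lesssim\kappa BZ$ for every outcome. Write $H=\sum_jH_j$, where $H_j$ collects the surviving pairs with $j(N)=j$.

**Step 3: terms within one class.** For an $N$-cell $J$, put $n_J=|G_N\cap J|\le\eta\rho_NN$. The two bounds in (4) give
$$\|v_N*(g_N1_J)\|_2^2\le N^{-1}\min\big(n_J^2,\ (\rho_NN)^{2/p}n_J^{2-2/p}\big)\le\kappa\rho_Nn_J .$$
The supports of these functions overlap at most twice, so $\|v_N*g_N\|_2^2\le2\kappa\rho_N|G_N|$. By property 2 of Lemma 2, the same bound holds with $v_N$ replaced by the sum of its surviving pieces.

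The triangle inequality, Cauchy–Schwarz and (8) now give
$$\|H_j\|_2^2\le\Big(\sum_{j(N)=j}\frac{(2\kappa\rho_N|G_N|)^{1/2}}N\Big)^2\lesssim\kappa B\sum_{j(N)=j}\frac{|G_N|}N .$$
Hence $\sum_j\|H_j\|_2^2\lesssim\kappa BZ$.

**Step 4: terms from different classes.** Suppose that $(N,i)$ and $(N',i')$ both survive, with $N<N'$ and $j(N)\ne j(N')$. Since $j(N)$ is marked, $j(N)\notin\mathcal E(S_{N',i'})$. Lemma 3 with $a=\eta\rho_N$ gives
$$|\langle h_{N,i},h_{N',i'}\rangle|\lesssim\eta K\,\frac{|G_{N'}|}{N'}\cdot\frac{\rho_N}N\,\Delta\big(\alpha_{S_{N',i'}}(N)/\rho_N\big).$$
Sum over $(N,i)$ using Lemma 5, and then over $(N',i')$. There are at most $L$ pieces at each scale, so
$$\sum_{j\ne j'}|\langle H_j,H_{j'}\rangle|\lesssim\eta L^2K^{-3}BZ\le\eta\lambda^2BZ\lesssim\kappa BZ .$$
Here we used $K\ge L\ge\lambda^{-2}$, and then $\eta\lesssim\lambda^{-p}$. This proves $\|H\|_2^2\lesssim\kappa BZ$.

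**Step 5: summation.** By (9) and (10), $\lambda Z\lesssim R(\kappa BZ)^{1/2}\|F\|_2$. Therefore
$$\sum_N\frac{|E_{N,\eta}|}N\le2Z\lesssim B\lambda^{-2}\kappa\log^{26}\Big(\frac2{\lambda\theta}\Big)\|F\|_2^2 .$$
For $\eta\le1$ we have $\kappa=\eta$, and the sum over these dyadic $\eta$ is $O(B\lambda^{-2}\log^{26}(2/\lambda)\|F\|_2^2)$. There are $O(\log(2/\lambda))$ remaining values of $\eta$, and each has $\theta=1/4$ and $\kappa\lesssim\lambda^{2-p}$. Adding the contributions proves the proposition. ∎

*Proof of Theorem A(b).* We use Calderón's transference argument. Fix $N_0$ and $M$, and apply Proposition 6 to $F(n)=f(T^nx)1_{[M+N_0]}(n)$. For $m\in[M]$ and $N\le N_0$ we have $A_{v_N}F(m)=A_Nf(T^mx)$. Integrating in $x$ gives
$$M\sum_{N\le N_0}\frac{\mu(|A_Nf|>\lambda)}N\lesssim B\lambda^{-p}\log^{27}(2/\lambda)\,(M+N_0)\|f\|_2^2 .$$
Divide by $M$, let $M\to\infty$, and then let $N_0\to\infty$. ∎

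*Proof of Theorem A(a).* First let $|f|\le1$. By (b), for almost every $x$ and every rational $\lambda\in(0,1]$,
$$\sum_{N:\ |A_Nf(x)|>\lambda}\frac1N<\infty. \tag{11}$$
For $M\ge N$, Cauchy–Schwarz gives
$$|A_Mf(x)|\ge\frac NM|A_Nf(x)|-\Big(\frac{M-N}M\Big)^{1/2}.$$
So there is $c=c(\lambda)>0$ such that $|A_Nf(x)|>2\lambda$ implies $|A_Mf(x)|>\lambda$ for all $M\in[N,(1+c)N]$. Such an interval contributes at least $\log(1+c)$ to (11). Hence $|A_Nf(x)|>2\lambda$ for only finitely many $N$, and $A_Nf(x)\to0$.

Now let $f\in L^2$, let $g$ be bounded, and let $\mathcal I$ be the invariant $\sigma$-algebra. Cauchy–Schwarz and Birkhoff's theorem give
$$\limsup_N|A_Nf|^2=\limsup_N|A_N(f-g)|^2\le\mathbb E(|f-g|^2\mid\mathcal I)$$
almost everywhere. Integrate and let $g\to f$ in $L^2$. If $w$ is bounded and $f\in L^1$, use instead $\limsup_N|A_Nf|\le\|w\|_\infty\mathbb E(|f-g|\mid\mathcal I)$. ∎

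*Proof of Theorem A(c).* Give $\mathbb N\times X$ the measure $B^{-1}\sum_NN^{-1}\delta_N\otimes\mu$. Since $|A_N1_E|\le1$, part (b) shows that $f\mapsto(A_Nf(x))_{N,x}$ has restricted weak type $(r,r)$ for every $p<r<\infty$. The Marcinkiewicz interpolation theorem in its restricted-type form [SW, Chapter V] gives strong type $(r,r)$ in the same open range. ∎

## 5. The counterexamples

### 5.1. Character words and the system

This subsection follows [BK, §§3–4]. We include the short proofs.

For an $\ell$-periodic function $V$, put
$$\gamma(V)=\max_{\xi\in\mathbb Z}\Big|\frac1\ell\sum_{0\le n<\ell}V(n)e(-\xi n/\ell)\Big| .$$
For every interval $I$,
$$\|V1_I\|_{(1)}\le\gamma(V)(|I|+\ell^2). \tag{12}$$
To see this, expand $V$ in the characters $e(\xi n/\ell)$. The frequency nearest to $-\beta$ contributes at most $\gamma(V)|I|$. Every other frequency is at distance at least $1/(2\ell)$ from $-\beta$, and so contributes at most $\gamma(V)\ell$.

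For an odd prime $P$, let $\tau_P$ be the Legendre symbol modulo $P$, modified to equal $1$ on multiples of $P$. The Gauss sum bound gives $\gamma(\tau_P)\le P^{-1/2}+P^{-1}$. We claim that for every interval $I$, every $M\ge\max(|I|,P^2)$ and every $s\ge1$,
$$\|\tau_P1_I\|_{(s)}^{2^s}\lesssim_sM^{s+1}/P. \tag{13}$$

For $s=1$ this follows from (12). For $s\ge2$, the mean of $\prod_\omega\tau_P(n+\omega\cdot h)$ over $(n,h)\in\mathbb F_P^{s+1}$ equals
$$\mathbb E_{h\in\mathbb F_P^{s-1}}\Big|\mathbb E_{n\in\mathbb F_P}\prod_{\omega\in\{0,1\}^{s-1}}\tau_P(n+\omega\cdot h)\Big|^2 .$$
Weil's bound [IK, Chapter 11] says that the sum over $\mathbb F_P$ of a product of $m\ge1$ distinct translates of the Legendre symbol has modulus at most $m\sqrt P$. So the inner mean is $O_s(P^{-1/2})$ when the shifts $\omega\cdot h$ are distinct. The other $h$ have proportion $O_s(1/P)$. Hence the whole mean is $O_s(1/P)$.

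Now tile $\mathbb Z^{s+1}$ by cubes of side $P$. The cubes contained in $\{(n,h):n+\omega\cdot h\in I\text{ for all }\omega\}$ contribute $O_s(M^{s+1}/P)$ to the left side of (13). Each remaining point of this region has some $n+\omega\cdot h$ within $(s+1)P$ of an endpoint of $I$, so there are $O_s(PM^s)$ such points. Since $M\ge P^2$, this proves (13).

Both constructions proceed in stages, starting from $V_0=1$ and $\ell_0=b_0=1$. At stage $k\ge1$ put
$$d_k=8^k\ell_{k-1}^2b_{k-1}.$$
We then choose a prime $P_k\ge d_k$ and set
$$\ell_k=d_kP_k,\qquad V_k(n)=V_{k-1}(n)\,\tau_{P_k}(\lfloor n/d_k\rfloor).$$
The function $V_k:\mathbb Z\to\{-1,1\}$ is $\ell_k$-periodic. Finally we choose an integer $b_k$ and define $w$ on some blocks inside $(P_k^2,b_k]$. These ranges are disjoint for different $k$. The weight vanishes outside all blocks.

The system is $X=\{-1,1\}^{\mathbb Z}$ with the shift $T$, and $f(x)=x_0$. Let $\mu_j$ be the law of $V_j(\cdot+m)$ for $m$ uniform modulo $\ell_j$. Let $\mu$ be a weak-* limit point of these invariant measures.

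For $\mathcal G\subseteq\mathbb Z/\ell_k\mathbb Z$, let $\Omega_k(\mathcal G)$ be the set of $x$ that agree on $[b_k]$ with $\epsilon V_k(\cdot+a)$ for some $\epsilon\in\{-1,1\}$ and $a\in\mathcal G$. Then
$$\mu(\Omega_k(\mathcal G))\ge|\mathcal G|/\ell_k-8^{-k-1}. \tag{14}$$
Indeed, for $j>k$ the function $V_j/V_k$ is constant on each interval $[td_{k+1},(t+1)d_{k+1})$. The set $m+[b_k]$ lies in one such interval with probability at least $1-b_k/d_{k+1}\ge1-8^{-k-1}$. Also, $m$ is uniform modulo $\ell_k$. So (14) holds for $\mu_j$. It passes to $\mu$ because $\Omega_k(\mathcal G)$ is clopen.

### 5.2. Proof of Theorem B

**Choice of scales.** At stage $k$ let $\Gamma_k=(2^kkd_k)^{2^k}$. For $t\in(0,1)$, take a prime $P_k\in[\Gamma_k/t,2\Gamma_k/t]$. We try to choose, greedily, integers $N_1,\dots,N_{2\ell_k}$ with
$$N_1\ge P_k^2,\qquad N_{i+1}\ge(k+1)N_i,\qquad\rho(N_i)>t\ge\Gamma_k/P_k. \tag{15}$$
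If the selection stops early, then
$$\sum_{\rho(N)>t}\frac1N\le1+2\log P_k+2d_kP_k\big(1+\log(k+1)\big)\le\frac{C_k}t,$$
where $C_k$ does not depend on $t$. Since $W(\rho)=\infty$, some $t$ violates this inequality. Fix such a $t$, with the corresponding $P_k$ and $N_i$.

List the elements of $\{-1,1\}\times\mathbb Z/\ell_k\mathbb Z$ as $(\epsilon_i,a_i)$, $1\le i\le2\ell_k$. Set
$$w(n)=\epsilon_iV_k(n+a_i)\quad\text{for }N_i<n\le(k+1)N_i,\qquad b_k=(k+1)N_{2\ell_k}.$$

**Decay.** On each residue class modulo $d_k$, the function $V_k$ is $\pm\tau_{P_k}$ after an affine change of variable. Such changes preserve the norms $\|\cdot\|_{(s)}$. So (13) and the triangle inequality give
$$\|V_k1_I\|_{(s)}\lesssim_sd_k(M^{s+1}/P_k)^{1/2^s}\qquad\text{for }M\ge\max(|I|,P_k^2).$$

Let $w_k$ be the part of $w$ defined at stage $k$. If $N\le N_1$, then $w_k1_{[N]}=0$. Otherwise let $i$ be maximal with $N_i<N$. Then
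$$\begin{aligned}\|w_k1_{[N]}\|_{(s)}&\lesssim_sd_k\sum_{l\le i}\Big(\frac{(kN_l)^{s+1}}{P_k}\Big)^{1/2^s}\lesssim_skd_k\Big(\frac{N_i^{s+1}}{P_k}\Big)^{1/2^s}\\&\le kd_k\Gamma_k^{-1/2^s}\big(N^{s+1}\rho(N)\big)^{1/2^s}.\end{aligned}$$
The last step uses (15) and the fact that $N^{s+1}\rho(N)$ is non-decreasing. For $k\ge s$ we have $kd_k\Gamma_k^{-1/2^s}\le2^{-k}$. Summing over $k$ gives $D_s(N)\lesssim_{s,\rho}\rho(N)$.

**Oscillation.** By (14) and Borel–Cantelli, almost every $x$ lies in $\Omega_k(\mathbb Z/\ell_k\mathbb Z)$ for all large $k$. For such $k$, the product $w(n)x_n$ is identically $1$ on one block of stage $k$ and identically $-1$ on another. At the right endpoints $N$ of these two blocks we have, respectively,
$$A_Nf(x)\ge1-\frac2{k+1}\qquad\text{and}\qquad A_Nf(x)\le-1+\frac2{k+1}.$$
Since $|A_Nf|\le1$, the theorem follows. ∎

### 5.3. Proof of Theorem C

At stage $k$, choose the prime $P_k\ge d_k$ so that $\Psi(P_k)\ge4^{k^2}$. Put $\Pi_k=P_1\cdots P_k$ and $q_i=d_i/\ell_{i-1}$, which is a multiple of $4^i$. Every residue modulo $\ell_k$ has a unique mixed-radix expansion
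$$n\equiv\sum_{i=1}^k(c_i\ell_{i-1}+t_id_i),\qquad0\le c_i<q_i,\quad0\le t_i<P_i .$$
In these digits, $V_k(n)=\prod_{i\le k}\tau_{P_i}(t_i)$. Define
$$\widetilde V_k(n)=V_k(n)\prod_{i=1}^k4^i\,1_{\{c_i<4^{-i}q_i\}} .$$
Then $|\widetilde V_k|\le4^{k^2}$, and $|\widetilde V_k|$ has mean one over a period.

Each normalized Fourier coefficient of $\widetilde V_k$ is a normalized Fourier coefficient of $\tau_{P_k}$ multiplied by
$$\frac{4^k}{d_k}\sum_{0\le n<4^{-k}d_k}\widetilde V_{k-1}(n)e(-\xi n/\ell_k).$$
We have $4^{-k}d_k\ge2^k\ell_{k-1}^2$ and $P_k\ge4^k$. So (12) gives
$$\gamma(\widetilde V_k)\le(1+2^{-k})^2P_k^{-1/2}\gamma(\widetilde V_{k-1}).$$
Hence $\gamma(\widetilde V_k)\lesssim\Pi_k^{-1/2}$, with an absolute constant.

**The weight.** Let $a_1,\dots,a_{\Pi_k}$ be the residues whose digits $c_i$ all vanish. For $1\le l\le\Pi_k$ put $N_l=2^l\ell_k^2$, and set
$$w(n)=\widetilde V_k(n+a_l)\quad\text{for }N_l<n\le2N_l,\qquad b_k=2N_{\Pi_k}.$$
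Then $|w(n)|\le\Psi(n)$, and the sum of $|w|$ over the block $(N_l,2N_l]$ is $N_l$.

Since $\ell_k\le P_k^2$, we have $\log N_l\lesssim\Pi_k$. By (12), every exponential sum of $w$ over a subinterval of this block is $O(N_l/\sqrt{\log N_l})$. The left endpoints of successive blocks, over all stages, at least double. Summing over the blocks that begin below $N$ gives
$$\sum_{n\le N}|w(n)|\le2N,\qquad D_1(N)=O(1/\log N).$$

**Divergence.** Let $\mathcal G_k$ be the set of residues with $c_i<(1-4^{-i})q_i$ for all $i\le k$. Its density is at least $1-\sum_{i\ge1}4^{-i}=2/3$.

Write $a\in\mathcal G_k$ as $a=a_l+c$, where all digits $t_i$ of $c$ vanish. If $\widetilde V_k(n)\ne0$, then adding $c$ to $n$ causes no carries, so $V_k(n+c)=V_k(n)$. Consequently
$$\widetilde V_k(n+a_l)V_k(n+a)=|\widetilde V_k(n+a_l)|\qquad\text{for all }n .$$
Summing over the $l$-th block, we find that every $x\in\Omega_k(\mathcal G_k)$ satisfies
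$$|2A_{2N_l}f(x)-A_{N_l}f(x)|=1$$
for some block of stage $k$.

By (14), the set of $x$ lying in infinitely many $\Omega_k(\mathcal G_k)$ has measure at least $2/3$. On this set $A_Nf$ does not tend to zero. On the other hand, the spectral theorem gives $\|A_Nf\|_2^2\le D_1(N)\to0$. So the limit of $A_Nf$ is zero at almost every point where it exists. Hence $A_Nf$ diverges on a set of measure at least $2/3$. ∎
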